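# A short proof of the Gaffney–Vitulli valuative criterion for weak subintegral closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaffney and Vitulli proved that membership in the weak subintegral closure of an ideal of finite colength can be tested on pairs of arcs. We give one short proof of both the algebraic and the analytic form of their theorem. It starts from the defining equations and uses no theory of weak normalization. The main step is a truncated binomial expansion that turns an approximate equation of weak subintegrality into an exact one.

## 1. The theorem

Let $I$ be an ideal of a commutative ring $A$. Following Vitulli and Leahy [VL], an element $h\in A$ lies in the *weak subintegral closure* ${}^*I$ if there are $q\ge 0$ and $a_i\in I^i$ such that

$$h^n+\sum_{i=1}^n\binom ni a_ih^{n-i}=0\qquad(q+1\le n\le 2q+1).\tag{1}$$

Let $k$ be an algebraically closed field of characteristic $0$, and let $(A,\mathfrak m)$ be a Noetherian local $k$-algebra with residue field $k$. An *arc* is a local $k$-algebra homomorphism $A\to V$, where $V=k[[z]]$. If $A$ is the local ring of a complex analytic germ $(X,x)$, we may take $V=\mathbb C\{z\}$ instead, so that arcs are holomorphic germs $(\mathbb C,0)\to(X,x)$. A *point* of a $k$-algebra is a $k$-algebra homomorphism to $k$.

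**Theorem.** *Let $I\subseteq A$ have finite colength and let $h\in A$. Put*

$$J=I+hA,\qquad R=A[It],\qquad b=ht,\qquad S=R[b]=A[Jt].$$

*The following are equivalent.*

**(a)** $h\in{}^*I$.

**(b)** *For all arcs $\varphi,\psi$, we have in $V^2$*

$$(\varphi(h),\psi(h))\in\sum_{g\in I}V\cdot(\varphi(g),\psi(g))+\big(z\varphi(I)V\oplus z\psi(I)V\big).$$

**(c)** *Two points of $S$ that agree on $R$ are equal.*

An arc on $X\times X$, or on $A\otimes_kA$, is a pair of arcs. So (b) is exactly the condition written $\Delta(h)\in\overline{\Delta(I)_{2I}}$ in [GV]. The equivalence (a)⇔(b) is the valuative criterion of Gaffney and Vitulli: Theorem 5.8 of [GV] for analytic germs, and Theorem 5.9 for local rings of varieties.

**Previous work.** The only proof I know is that of [GV]. For the surrounding theory and later developments, see [V] and [C]. The algebraic proof in [GV] has four parts.

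1. The Reid–Roberts–Singh theorem [RRS], together with [VL], converts (1) into weak subintegrality of the ring extension $R\subseteq S$.
2. Theorem 3.9 and Lemma 3.10 of [GV] convert this into a statement about blow-ups. They use Rees valuations and the normalization and weak normalization of the Rees algebra.
3. A curve criterion for integral dependence is derived from theorems of Böger and Rees.
4. Leading coefficients along two arcs are compared.

The analytic case has its own proof.

**What is new.** The contribution of this note is the proof. Parts 1 and 2, *including the results quoted in them*, are replaced by the two elementary lemmas of §2. Part 3 is no longer needed, because integral dependence follows from (c). One argument covers formal and convergent arcs, and $A$ need not be reduced or essentially of finite type. Beyond basic commutative algebra, we use only the parametrization of an irreducible curve germ.

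Several ideas are borrowed. The comparison of leading coefficients comes from [GV]. The reading of (1) as a multiple root is due to L. G. Roberts and to Gaffney and Vitulli; see [GV, §2] and [V]. Induction on conductors goes back to Traverso [T]. Apart from the grading, the statement of Lemma 2 is a case of the theorem of [RRS]; we prove it in full.

## 2. Majority equations

Let $R\subseteq S$ be $\mathbb N$-graded rings, let $b\in S_1$, and give the variable $T$ degree $1$. A *majority equation* for $b$ is a polynomial

$$F=T^N+c_1T^{N-1}+\dots+c_N,\qquad c_i\in R_i,$$

that is divisible in $S[T]$ by $(T-b)^r$ for some $r$ with $N/2<r\le N$. If the divisibility holds in $(S/\mathfrak a)[T]$, we call $F$ a majority equation *modulo* $\mathfrak a$.

For any $\mathbb Q$-algebra $A$, with $R=A[It]$, $b=ht$ and $S=R[b]$, we have

$$h\in{}^*I\iff b\text{ has a majority equation.}\tag{2}$$

Indeed, put $F_n=T^n+\sum_{i=1}^n\binom ni a_it^iT^{n-i}$. Since $F_n'=nF_{n-1}$, the equations (1) say that $F_{2q+1}$ and its first $q$ derivatives vanish at $b$. Equivalently, $(T-b)^{q+1}$ divides $F_{2q+1}$. Conversely, a majority equation of even degree remains one after multiplication by $T$. One of odd degree has the form $F_{2q+1}$, because the binomial coefficients are units.

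Write $\mathfrak c=\{s\in S: sS\subseteq R\}$ for the conductor. It is a homogeneous ideal of $S$ contained in $R$.

**Lemma 1.** *If $b$ has a majority equation modulo $\sqrt{\mathfrak c}$, then $b$ has a majority equation.*

*Proof.* Let $F$ be the given equation, with $N$ and $r$ as above. Divide by $(T-b)^r$ in $S[T]$ to get

$$F=P+E,\qquad (T-b)^r\mid P,\qquad \deg_TE<r.$$

Both $P$ and $E$ are homogeneous of degree $N$, and $P$ is monic of degree $N$ in $T$. The coefficients of $E$ lie in $\sqrt{\mathfrak c}$, so $E^s\in\mathfrak c[T]$ for some $s\ge1$. For $n\ge s$, truncate the binomial expansion of $F^n$:

$$G=\sum_{j=0}^{s-1}\binom nj P^{n-j}E^j.$$

Then $F^n-G\in\mathfrak c[T]\subseteq R[T]$, so $G\in R[T]$. The polynomial $G$ is homogeneous, has leading term $T^{nN}$, and is divisible by $(T-b)^{r(n-s)}$. Since $r>N/2$, we have $r(n-s)>nN/2$ for large $n$. ∎

**Lemma 2.** *Let $R\subseteq S=R[b]$ be finitely generated graded $k$-algebras, with $b\in S_1$ integral over $R$. Suppose that two points of $S$ that agree on $R$ are equal. Then $b$ has a majority equation.*

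*Proof.* The hypotheses pass to $R/(\mathfrak a\cap R)\subseteq S/\mathfrak a$ for every homogeneous ideal $\mathfrak a$ of $S$, and the case $S=0$ is trivial. By Noetherian induction, we may assume that $S\ne0$ and that $b$ has a majority equation modulo every nonzero homogeneous ideal. By Lemma 1, it suffices to show that $\sqrt{\mathfrak c}\neq0$. This is clear unless $S$ is reduced, so assume that it is.

Choose a polynomial $f=cT^d+c'T^{d-1}+\cdots\in R[T]$ with $c\ne0$, $f(b)=0$, and $d$ least. If $H\in R[T]$ and $H(b)=0$, then $f$ divides $c^mH$ for large $m$: the remainder in the long division vanishes at $b$, so it is zero by minimality.

Let $p$ be a point of $S$ with $p(c)\ne0$, and let $y$ be a root of $p(f)\in k[T]$. Then $y$ is a root of $p(H)$ for every such $H$. So $p|_R$ extends to a point of $S$ with $b\mapsto y$, and the hypothesis gives $y=p(b)$. Hence

$$p(f)=p(c)\,(T-p(b))^d,$$

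and comparing coefficients of $T^{d-1}$ gives $p(c'+dcb)=0$.

Thus $c(c'+dcb)$ vanishes at every point of $S$, so it is zero by the Nullstellensatz. Therefore $c^2b=-cc'/d\in R$. Since $S=R+Rb+\dots+Rb^n$ for some $n$, we get $c^{2n}\in\mathfrak c$. So $0\ne c\in\sqrt{\mathfrak c}$. ∎

## 3. Arcs and points

We recall the usual **curve selection lemma**. Let $D$ be a complete Noetherian local $k$-algebra with residue field $k$, or an analytic local ring if $V=\mathbb C\{z\}$. If $u\in\mathfrak m_D$ is not nilpotent, then some arc $D\to V$ does not kill $u$.

To see this, take $\mathfrak p$ maximal among the primes not containing $u$. The height-one primes of $D/\mathfrak p$ are minimal over $u$, so there are finitely many. They cover the maximal ideal by Krull's principal ideal theorem, so $\dim D/\mathfrak p=1$ by prime avoidance. Now parametrize this irreducible curve germ: its normalization is $V$.

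Return to the notation of the Theorem, and assume $J\subseteq\mathfrak m$. Every point of $S$ restricts to the residue map on $A$. The *vertex* is the point that kills $Jt$. For an arc $\varphi$ of $A$ and a point $p$ of $S$, put

$$J_\varphi=\{a\in J:\varphi(a)\in z\varphi(J)V\},\qquad J_p=\{a\in J:p(at)=0\}.$$

**Lemma 3.** *The ideals of the form $J_\varphi$ are exactly the ideals of the form $J_p$.*

*Proof.* The constant arc and the vertex both give $J$. So we need only consider arcs with $\varphi(J)\ne0$ and points with $p(Jt)\ne0$.

Suppose $\varphi(J)V=z^eV$. The substitution $t=z^{-e}$ extends $\varphi$ to a homomorphism $S\to V$. Setting $z=0$ then gives a point $p$ with $J_p=J_\varphi$.

Conversely, given $p$, choose $u\in J$ with $p(ut)=1$. The ring $B=A[J/u]\subseteq A[1/u]$ is the degree-zero part of $S[1/(ut)]$. So $p$ induces a point of $B$, with $a/u\mapsto p(at)$ for $a\in J$. Let $\widehat B$ be the completion of $B$ at this point. The element $u$ is a nonzerodivisor on $B$, hence on $\widehat B$ by flatness.

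In the formal case put $D=\widehat B$. In the analytic case write $B=A[Y_1,\dots,Y_m]/\mathfrak b$, with the $Y_i$ vanishing at the point, and put $D=A\{Y_1,\dots,Y_m\}/(\mathfrak b)$. In both cases $D$ maps to $\widehat B$, so $u\in\mathfrak m_D$ is not nilpotent.

Choose an arc $\varphi:D\to V$ with $\varphi(u)\ne0$. For $a\in J$,

$$\varphi(a)=\varphi(u)\,\varphi(a/u),\qquad \varphi(a/u)\equiv p(at)\pmod z.$$

So the restriction of $\varphi$ to $A$ satisfies $\varphi(J)V=\varphi(u)V$ and $J_\varphi=J_p$. ∎

## 4. Proof of the Theorem

If $I=A$, all three conditions hold. If $I\subseteq\mathfrak m$ and $h$ is a unit, reduction modulo $\mathfrak m$ shows that all three fail. So assume $J\subseteq\mathfrak m$.

**(b)⇔(c).** Since $V=k+zV$, condition (b) says that for all $\varphi,\psi$ there is $g\in I$ with

$$\varphi(h-g)\in z\varphi(I)V,\qquad\psi(h-g)\in z\psi(I)V.$$

We may replace $I$ by $J$ on the right-hand sides, because $\varphi(h-g)\in z\varphi(J)V$ forces $\varphi(J)V=\varphi(I)V$ by Nakayama's lemma. So (b) says that $h\in I+(J_\varphi\cap J_\psi)$ for all $\varphi,\psi$. By Lemma 3, this means that for all points $p,p'$ of $S$,

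$$(p(b),p'(b))\in W:=\{(p(gt),p'(gt)):g\in I\}\subseteq k^2.\tag{3}$$

If $p$ and $p'$ agree on $R$, then (3) gives $p(b)=p'(b)$, so $p=p'$. Thus (b) implies (c).

Conversely, assume (c). To prove (3), we check that $(p(b),p'(b))$ satisfies every nontrivial linear equation of the subspace $W$. After possibly exchanging $p$ and $p'$, such an equation reads $p'(gt)=\lambda p(gt)$ for all $g\in I$. Then $p'$ agrees on $R$ with the point $at^n\mapsto\lambda^np(at^n)$ of $S$, where $\lambda^0=1$. By (c) these two points are equal, so $p'(b)=\lambda p(b)$.

**(a)⇒(c).** By (2), $b$ has a majority equation $F$, of degree $N$ say. If $p$ and $p'$ agree on $R$, then $p(b)$ and $p'(b)$ are both roots of multiplicity greater than $N/2$ of the polynomial $p(F)=p'(F)$. So they are equal, and $p=p'$.

**(c)⇒(a).** A point that kills $It$ agrees on $R$ with the vertex, so it kills $b$. By the Nullstellensatz in $S/\mathfrak mS$, we have $b^n\in\mathfrak mS+ItS$ for some $n\ge1$. In degree $n$ this reads

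$$h^n\in\mathfrak mJ^n+IJ^{n-1}=\mathfrak mh^n+IJ^{n-1}.$$

As $A$ is local, $h^n\in IJ^{n-1}$. So $b$ is integral over $R$, and $S=\sum_{i<n}Rb^i$.

Lemma 2, applied to $S/\mathfrak mS$, gives a majority equation for $b$ modulo $\mathfrak mS$. For $i<n$ we have $I^nb^i\subseteq I^it^i\subseteq R$, so $I^n\subseteq\mathfrak c$. Since $I$ has finite colength, it follows that $\mathfrak mS\subseteq\sqrt{\mathfrak c}$. Lemma 1 and (2) now give $h\in{}^*I$. ∎

## 5. Two complements

The same lemmas give two further statements of [GV]. Neither is needed above. The first removes the colength hypothesis, as indicated without proof at the end of [GV].

**Corollary 4.** *Let $A$ be a finitely generated $k$-algebra, $I$ any ideal, and $h\in A$. Then $h\in{}^*I$ if and only if (b) holds in $A_{\mathfrak m}$ for every maximal ideal $\mathfrak m\supseteq I$.*

*Proof.* Finite colength was used only in the last two sentences of §4. Two points of $S$ that agree on $R$ lie over the same maximal ideal $\mathfrak m$ of $A$, and $R_{\mathfrak m}=S_{\mathfrak m}$ if $\mathfrak m\not\supseteq I$. So the stated condition is equivalent to (c), which follows from (a) as before.

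Conversely, if (c) holds, §4 shows that no maximal ideal contains all of the increasing ideals $(IJ^{n-1}:h^n)$. So $h^n\in IJ^{n-1}$ for some $n$, and Lemma 2 applies to $S$ itself. ∎

For an ideal $I$ of a Noetherian ring, [GV] define $I_>$ as the set of elements on which the asymptotic Samuel function of $I$ exceeds $1$. Equivalently,

$$I_>=\{a: a^s\in I^{s+1}\text{ for some }s\ge1\}.$$

**Corollary 5** ([GV, Theorem 4.6]). *Let $(A,\mathfrak m)$ be a Noetherian local ring with residue field $k$, and let $I$ be a minimal reduction of an $\mathfrak m$-primary ideal $K$. Then ${}^*I=I+K_>$.*

*Proof.* We use two standard facts about minimal reductions [HS]. The ideals $I$ and $K$ have the same asymptotic Samuel function, so $K_>=I_>$. Also, $R/\mathfrak mR$ is a polynomial ring $k[X]$ in variables of degree $1$.

Both ${}^*I$ and $I+I_>$ consist of elements integral over $I$, so let $h$ be such an element. As in §4, $I^n\subseteq\mathfrak c$ for some $n$. Hence $\sqrt{\mathfrak mS}\subseteq\sqrt{\mathfrak c}$ and $I^{n+1}S\subseteq IR\subseteq\mathfrak mS$. So for $g\in I$,

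$$h-g\in I_>\iff\text{a power of }b-gt\text{ lies in }IR\iff b-gt\in\sqrt{\mathfrak mS}.$$

If this holds, $T-gt$ is a majority equation modulo $\sqrt{\mathfrak c}$, and $h\in{}^*I$ by Lemma 1 and (2).

Conversely, let $F$ be a majority equation for $b$ of degree $N$, with image $\overline F\in k[X][T]$. By lying over, $\overline F$ has a root $L$ of multiplicity greater than $N/2$ in an algebraic closure of $k(X)$. Such a root is unique, hence Galois invariant, so $L\in k(X)$. Being integral over $k[X]$, it lies in $k[X]$. It is a linear form because $T-L$ divides the form $\overline F$.

Lift $L$ to $gt$ with $g\in I$. Modulo any prime of $S$ containing $\mathfrak m$, both $b$ and $gt$ are roots of $F$ of multiplicity greater than $N/2$. Hence $b-gt\in\sqrt{\mathfrak mS}$. ∎
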